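\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill$\blacksquare$\bigbreak}
\newcommand{\step}[2]{\medskip\noindent(#1) {\em #2}\medskip\par\noindent}
\newcommand{\R}{\mathord{\rightarrow}}
\newcommand{\Lf}{\mathord{\leftarrow}}

\title{Oriented trees in graphs with large chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An oriented graph $H$ is $\chi$-bounding if every oriented graph with bounded clique number and large enough chromatic number has an induced copy of $H$. Chudnovsky, Scott and Seymour proved this for oriented stars and for two orientations of the three-edge path. Scott and Seymour asked whether it holds for every oriented tree that avoids the other two orientations. We show that it does not. We also extend the theorem about the three-edge path to all double stars whose leaf edges all point inwards, or all point outwards. These results determine which oriented graphs are $\chi$-bounding, except for one family of trees of diameter four. For the smallest member of that family we settle the triangle-free case.
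\end{abstract}

\section{Introduction}

A {\em digraph} here is an orientation of a finite simple graph, and $u\to v$ means that there is an edge directed from $u$ to $v$. The words adjacent, neighbour, clique and stable, the chromatic number $\chi$ and the clique number $\omega$ all refer to the underlying graph. A digraph is {\em $H$-free} if it has no induced subdigraph isomorphic to $H$. We call $H$ {\em $\chi$-bounding} if the chromatic number of $H$-free digraphs is bounded by a function of their clique number.

By a theorem of Erd\H{o}s~\cite{erdos}, only oriented forests can be $\chi$-bounding. For undirected graphs, the Gy\'arf\'as--Sumner conjecture says that being a forest is enough (see~\cite{survey}). For digraphs the following is known, where a string of arrows denotes an oriented path.
\begin{itemize}
\item Neither $\R\R\R$ (Kierstead and Trotter~\cite{kt}) nor $\R\Lf\R$ (Gy\'arf\'as~\cite{gyarfas}) is $\chi$-bounding. In both cases the examples are triangle-free.
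\item The other two three-edge paths, $\R\Lf\Lf$ and $\Lf\R\R$, are $\chi$-bounding, and so is every oriented star. These are the main theorems of Chudnovsky, Scott and Seymour~\cite{css}, answering questions from~\cite{aboulker,kr}.
\end{itemize}
Scott and Seymour~\cite[Section 5]{survey} asked whether $\R\R\R$ and $\R\Lf\R$ are the only obstructions for oriented trees. Our first result shows that there are more.

\begin{thm}\label{negative}
There are acyclic triangle-free $\R\R\Lf\Lf$-free digraphs with arbitrarily large chromatic number. Hence neither $\R\R\Lf\Lf$ nor $\Lf\Lf\R\R$ is $\chi$-bounding.
\end{thm}

An {\em in-double star} is obtained from two adjacent vertices, its {\em centres}, by giving each centre one or more new in-neighbours of degree one. Reversing all its edges gives an {\em out-double star}. The smallest examples are $\R\Lf\Lf$ and $\Lf\R\R$, so our second result contains the first main theorem of~\cite{css}.

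\begin{thm}\label{doublestars}
Every in-double star and every out-double star is $\chi$-bounding.
\end{thm}

The undirected analogue follows from Kierstead and Penrice~\cite{kp}. As far as we know, no connected digraph with more than four vertices, other than a star, was previously known to be $\chi$-bounding.

There is also a consequence for the {\em dichromatic number}, the least number of acyclic sets that partition the vertex set. Aboulker, Charbit and Naserasr~\cite{acn} conjectured that excluding any oriented forest bounds this number in terms of the clique number. Since it is at most $\chi$, \ref{doublestars} gives infinitely many new cases. For the five-vertex in- and out-double stars, the recent result of~\cite{mpr} excludes triangles and a further short cycle.

A {\em double broom} is obtained from a directed path $b\to c\to d$ by giving $b$ one or more new out-neighbours and $d$ one or more new in-neighbours, all of degree one. The results above leave only these trees undecided.

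\begin{thm}\label{classify}
Let $H$ be a digraph, no component of which is a double broom. Then $H$ is $\chi$-bounding if and only if each component of $H$ is an oriented star, an in-double star or an out-double star.
\end{thm}

We expect that double brooms are $\chi$-bounding, which would complete the characterization, but we have not been able to prove it. For the smallest one we can handle triangle-free digraphs, and this decides the triangle-free problem for all paths.

\begin{thm}\label{paths}
Let $H$ be an oriented path. The triangle-free $H$-free digraphs have bounded chromatic number if and only if $H$ is a subpath of $\Lf\R\R\Lf$.
\end{thm}

Finally, for the three-edge path we obtain a better bound.

\begin{thm}\label{bound}
Every $\R\Lf\Lf$-free digraph with clique number at most $\kappa$, where $\kappa\ge1$, has dichromatic number at most $2^{\kappa-1}$ and chromatic number at most $\kappa 2^{\kappa-1}$.
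\end{thm}

The bound in~\cite{css} is doubly exponential. Cook, Masa\v{r}\'ik, Pilipczuk, Reinald and Souza~\cite{cook} bounded the dichromatic number by $(\kappa+7)^{\kappa+8.5}$.

We write $N(v)$ and $N^-(v)$ for the sets of neighbours and in-neighbours of $v$. The set $N[X]$ consists of $X$ and all vertices with a neighbour in $X$, and $N[v]=N[\{v\}]$. We write $\chi(X)$ for $\chi(G[X])$. Two disjoint sets are {\em anticomplete} if no edge joins them, and $X\Rightarrow Y$ means that $x\to y$ for all $x\in X$ and $y\in Y$.

\section{A four-edge path}

The construction is a variant of the shift graphs of Erd\H{o}s and Hajnal~\cite{eh}, using sets of different sizes.

\bigskip
\noindent{\bf Proof of \ref{negative}.}\ \
Fix $k\ge 2$ and let $n$ be large. The vertices of $G$ are the nonempty subsets of $\{1,\ldots,n\}$ with at most $k$ elements. For a vertex $v$ let $v'=v\setminus\{\min v\}$, and put $u\to v$ if $u$ is an initial segment of $v'$ (possibly $u=v'$).

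Edges go from smaller sets to larger ones, so $G$ is acyclic. Adjacent vertices have different least elements, while all in-neighbours of a vertex have the same least element. Thus no vertex has two adjacent in-neighbours, and $G$ is triangle-free.

Suppose that $a\to b\to c\leftarrow d\leftarrow e$. Both $b$ and $d$ are initial segments of $c'$, so by symmetry we may assume that $b$ is an initial segment of $d$. Then $a$ is an initial segment of $d'$, and $a\to d$. Hence $G$ is $\R\R\Lf\Lf$-free.

Colour the vertices with $k-1$ colours. Since $n$ is large, Ramsey's theorem gives a $k$-element set $S$ such that the colour of a nonempty subset of $S$ depends only on its size. Two sizes $i<j\le k$ have the same colour. Let $v$ consist of the first $j$ elements of $S$, and $u$ of the first $i$ elements of $v'$. Then $u\to v$, and they have the same colour. So $\chi(G)\ge k$. Reversing all edges deals with $\Lf\Lf\R\R$. This proves \ref{negative}.\bbox

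Few trees avoid all four obstructions.

\begin{thm}\label{trees}
Let $H$ be an oriented tree containing none of $\R\R\R$, $\R\Lf\R$, $\R\R\Lf\Lf$, $\Lf\Lf\R\R$. Then $H$ is an oriented star, an in-double star, an out-double star or a double broom.
\end{thm}
\Proof
In every three-edge path of $H$, the end edges both point towards the middle edge or both point away from it. This gives the result when the diameter is at most three.

By the same rule, a four-edge path whose two middle edges do not form a directed path is $\R\R\Lf\Lf$ or $\Lf\Lf\R\R$. So the middle edges do form a directed path, and every four-edge path of $H$ is a copy of $\Lf\R\R\Lf$. There is no five-edge path, since its second and third edges would have to form a directed path and also not form one.

We may therefore assume that $a\leftarrow b\to c\to d\leftarrow e$ is a longest path. If $c$ had a third neighbour $w$, then the path $w,c,b,a$ would force $c\to w$, and the path $w,c,d,e$ would force $w\to c$. So every other vertex is a leaf adjacent to $b$ or $d$. Each such leaf lies in a four-edge path, which fixes the direction of its edge, and $H$ is a double broom. This proves \ref{trees}.\bbox

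\noindent{\bf Proof of \ref{classify}, assuming \ref{doublestars}.}\ \
Induced subdigraphs of $\chi$-bounding digraphs are $\chi$-bounding. So ``only if'' follows from \cite{erdos,gyarfas,kt}, \ref{negative} and \ref{trees}.

For the converse, by \ref{doublestars} and the theorem of~\cite{css} that oriented stars are $\chi$-bounding, it suffices to recall why the disjoint union $H$ of two $\chi$-bounding digraphs $H_1,H_2$ is $\chi$-bounding. Let $G$ be $H$-free. By induction on the clique number, the sets $N(v)$ have bounded chromatic number. We may assume that some set $X$ induces $H_1$. Then $\chi(N[X])$ is bounded, and $G\setminus N[X]$ is $H_2$-free. This proves \ref{classify}.\bbox

\section{The three-edge path}

The next proof classifies vertices by their first neighbour in a suitable order. A related partition, along a directed path, is used in~\cite{cook}. We will use the idea again in Section~\ref{general}.

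\bigskip
\noindent{\bf Proof of \ref{bound}.}\ \
Chv\'atal~\cite{chvatal} proved that acyclic $\R\Lf\Lf$-free digraphs are perfect, so it is enough to bound the dichromatic number. We use induction on $\kappa$, the case $\kappa=1$ being trivial. We may assume that $G$ is strongly connected. Number its vertices $x_1,\ldots,x_n$ so that each except $x_1$ has an earlier in-neighbour. For $v\notin N[x_1]$, let $i(v)\ge 2$ be the least index such that $x_{i(v)}$ is adjacent to $v$.

Suppose that $w\to v$, where $v,w\notin N[x_1]$ and $i(w)>i(v)=i$. Choose $h<i$ with $x_h\to x_i$. Then $x_h,x_i,v,w$ is an induced path whose end edges both point inwards, a contradiction. So $i(\cdot)$ is constant on every directed cycle of $G\setminus N[x_1]$.

Each set on which $i(\cdot)$ is constant has clique number less than $\kappa$. Hence $G\setminus N(x_1)$, in which $x_1$ is isolated, has dichromatic number at most $2^{\kappa-2}$. The same bound holds for $G[N(x_1)]$. This proves \ref{bound}.\bbox

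\section{Double stars in acyclic digraphs}

Say that $G$ is {\em $\lambda$-tight} if for all adjacent $u,v$, and all
$$A\subseteq N^-(u)\setminus N[v],\qquad B\subseteq N^-(v)\setminus N[u]$$
with $|A|=|B|=\lambda$, there is an edge between $A$ and $B$. This is modelled on the ``$\lambda$-spread'' digraphs of~\cite{css}, and it is inherited by induced subdigraphs.

Let $H$ be an in-double star. By Ramsey's theorem, there exists $\lambda$ such that every $\lambda$-vertex graph with clique number at most $\kappa$ has a stable set of size $|V(H)|$. Then every $H$-free digraph with clique number at most $\kappa$ is $\lambda$-tight. Out-double stars are handled by reversing all edges, so \ref{doublestars} follows from:

\begin{thm}\label{tight}
For all $\kappa,\lambda\ge1$, the $\lambda$-tight digraphs with clique number at most $\kappa$ have bounded chromatic number.
\end{thm}

We prove this by induction on $\kappa$; it is trivial for $\kappa=1$. In this section and the next, we fix $\kappa\ge2$, $\lambda\ge1$ and $\tau\ge 1$ such that every $\lambda$-tight digraph with clique number less than $\kappa$ is $\tau$-colourable. Put $r=\kappa\lambda$.

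In this section, the vertices of an acyclic digraph are linearly ordered so that every edge goes from an earlier vertex to a later one. We begin with a many-leaf form of the clique lemma behind Chv\'atal's theorem.

\begin{thm}\label{heavy}
Let $G$ be acyclic and $\lambda$-tight, with $\omega(G)\le\kappa$, and let $K$ be a stable set. The set of vertices with at least $r$ in-neighbours in $K$ is $\tau$-colourable.
\end{thm}
\Proof
Otherwise this set, which is disjoint from $K$, includes a clique $Q$ of size $\kappa$. For $u\in Q$, let $X_u$ consist of the first $r$ neighbours of $u$ in $K$. These are all in-neighbours of $u$. Choose $v\in Q$ such that the last vertex of $X_v$ is as late as possible.

Let $u\in Q\setminus\{v\}$. The choice of $v$ gives $X_u\cap N(v)\subseteq X_v$, and so
$$|X_v\setminus N(u)|\le |X_v\setminus X_u|=|X_u\setminus X_v|\le |X_u\setminus N(v)|.$$
The first and last sets here are anticomplete, so tightness gives $|X_v\setminus N(u)|<\lambda$. Since $r>(\kappa-1)\lambda$, some vertex of $X_v$ is adjacent to all of $Q$, a contradiction. This proves \ref{heavy}.\bbox

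Choose $h_0$ with $\sum_{k=1}^{h_0}1/k\ge 8r$, and put $L=8h_0$.

\begin{thm}\label{ladder}
Let $y_{j,p}$, for $1\le j\le 2\lambda+2$ and $1\le p\le L$, be distinct vertices of a $\lambda$-tight digraph. Suppose that for $j<j'$:
\begin{itemize}
\item whether $y_{j,p}$ is adjacent to $y_{j',q}$ depends only on the ordered pair $(p,q)$; and
\item $y_{j,p}\to y_{j',q}$ whenever $|p-q|=1$.
\end{itemize}
Let $Y_j=\{y_{j,1},\ldots,y_{j,L}\}$. Then there are at least $2rL$ edges between $Y_1$ and $Y_2$.
\end{thm}
\Proof
For $p<q$, call $(p,q)$ a {\em link}, of {\em length} $q-p$, if $y_{j,p}$ is adjacent to $y_{j',q}$ for some distinct $j,j'$. Each $(p,p+1)$ is a link. By the first hypothesis, every link gives an edge between $Y_1$ and $Y_2$, and different links give different edges. So it suffices to count links.

\step{1}{If $(p,q)$ is a link with $p>1$ and $q<L$, then so is one of $(p-1,q)$, $(p,q+1)$, $(p-1,q+1)$.}
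By the first hypothesis, there are adjacent vertices $u=y_{j,p}$ and $v=y_{j',q}$ with $\{j,j'\}=\{2\lambda+1,2\lambda+2\}$. Let
$$A=\{y_{i,p-1}:1\le i\le\lambda\},\qquad B=\{y_{i,q+1}:\lambda<i\le2\lambda\}.$$
Then $A\subseteq N^-(u)$ and $B\subseteq N^-(v)$. By tightness there is an edge between $A$ and $v$, or between $u$ and $B$, or between $A$ and $B$. This proves (1).

\medskip
Let $1\le k\le h_0$, $\ell=2k-1$, and $\ell\le p\le L-\ell$. A link $(p',q')$ with $p'\le p<q'$ and length less than $\ell$ has $p'>1$ and $q'<L$. So, starting from $(p,p+1)$ and applying (1) repeatedly, we reach a link $(p',q')$ with $p'\le p<q'$ and length $2k-1$ or $2k$.

There are at least $L/2$ choices of $p$, and each such link arises from at most $2k$ of them. Hence there are at least $L/(4k)$ links of length $2k-1$ or $2k$. Summing over $k$ gives at least $2rL$ links. This proves \ref{ladder}.\bbox

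\begin{thm}\label{acyclic}
There exists $c_0$ such that every acyclic $\lambda$-tight digraph $G$ with $\omega(G)\le\kappa$ is $c_0$-colourable.
\end{thm}
\Proof
Choose $n$ such that whenever the pairs from an $n$-element set are coloured with $3^{L^2}$ colours, there is a subset of size $2\lambda+2$ whose pairs all have the same colour. Let $m=\kappa^2n$ and $M=(mr)^2$.

We distribute the vertices of $G$, in order, among sets $J,R,K_1,\ldots,K_M$. Write $K=K_1\cup\cdots\cup K_M$. The current vertex $v$ is treated as follows:
\begin{itemize}
\item if $v$ has at least $r$ in-neighbours in some $K_j$, put it in $J$;
\item otherwise, if $v$ has in-neighbours in at least $m$ of the sets $K_j$, put it in $R$;
\item otherwise, put $v$ in a set $K_j$ that contains no in-neighbour of $v$, and no vertex $w$ such that $w\to w'\to v$ for some $w'\in K$.
\end{itemize}
In the third case, $v$ and the vertices already in $K$ each have at most $mr-1$ in-neighbours in $K$. So at most $(mr-1)+(mr-1)^2<M$ sets are forbidden, and the choice is possible. Since in-neighbours come earlier, at the end we have:

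\step{1}{Each $K_j$ is stable; each vertex of $K$ has fewer than $r$ in-neighbours in each $K_j$; and no two-edge directed path of $G[K]$ has both ends in the same $K_j$.}
Thus $\chi(K)\le M$, and $\chi(J)\le M\tau$ by \ref{heavy}. We can partition $R$ into at most $\binom Mm$ sets such that, in each, all the vertices have in-neighbours in the same $m$ sets $K_j$. It suffices to bound $\chi(R')$ for one such set $R'$, and we may assume that its vertices have in-neighbours in each of $K_1,\ldots,K_m$.

For $v\in R'$ and $1\le j\le m$, let $x_j(v)$ be the first neighbour of $v$ in $K_j$; so $x_j(v)\to v$. An edge $uv$ of $G[R']$ is {\em private for $j$} if $x_j(u)$ is nonadjacent to $v$ and $x_j(v)$ is nonadjacent to $u$. Let $F$ be the spanning subdigraph of $G[R']$ formed by the edges that are private for at least $n$ values of $j$.

\step{2}{$\chi(R')\le\tau\chi(F)$.}
Let $Q\subseteq R'$ be a clique of size $\kappa$, and let $1\le j\le m$. Choose $v\in Q$ with $x_j(v)$ as late as possible. Some $u\in Q$ is nonadjacent to $x_j(v)$. Then $x_j(u)$ is strictly earlier than $x_j(v)$, and so is nonadjacent to $v$. Thus some edge of $G[Q]$ is private for $j$.

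Since $m=\kappa^2n$, some edge of $G[Q]$ belongs to $F$. Hence every stable set of $F$ has clique number less than $\kappa$ in $G$. This proves (2).

\medskip
For each edge $u\to v$ of $F$, choose a set $S$ of $n$ indices for which it is private. The {\em type} of the edge consists of:
\begin{itemize}
\item the set $S$;
\item for each $j\in S$, which of the distinct vertices $x_j(u),x_j(v)$ is earlier; and
\item for all distinct $j,j'\in S$, whether $x_j(u),x_{j'}(v)$ are adjacent, and if so, the direction of the edge.
\end{itemize}
There are at most $T=\binom mn2^n3^{n^2}$ types.

\step{3}{There is no directed path $v_1\to\cdots\to v_L$ in $F$ whose edges all have the same type.}
Suppose there is, and put $y_{j,p}=x_j(v_p)$ for $j\in S$. For fixed $j$, the sequence $y_{j,1},\ldots,y_{j,L}$ is strictly monotone, so all these vertices are distinct. Colour each pair $j<j'$ from $S$ with the $L\times L$ matrix that records the presence and direction of the edges $y_{j,p}y_{j',q}$. Pass to $2\lambda+2$ indices whose pairs all have the same colour, and rename them $1,\ldots,2\lambda+2$ in order.

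Apply tightness to the edge $v_1v_2$, with $A=\{y_{j,1}:j\le\lambda\}$ and $B=\{y_{j,2}:\lambda<j\le 2\lambda\}$. It follows that $y_{j,1}$ is adjacent to $y_{j',2}$ for some $j<j'$, and hence for all $j<j'$. Exchanging the two ranges of indices gives the same for $j>j'$. As the type is constant, $y_{j,p}$ is adjacent to $y_{j',p+1}$ for all $j\ne j'$ and $p<L$, and the direction of this edge does not depend on $p$.

By (1), the path $y_{1,1},y_{2,2},y_{1,3}$ is not directed. So its edges both point towards $y_{2,2}$ or both point away from it. Reversing the numbering of the indices $j$ if necessary, we deduce that $y_{j,p}\to y_{j',q}$ whenever $j<j'$ and $|p-q|=1$. Now \ref{ladder} gives at least $2rL$ edges between $Y_1$ and $Y_2$. But by (1), each of these $2L$ vertices has fewer than $r$ in-neighbours in the other set, a contradiction. This proves (3).

\medskip
By (3) and the Gallai--Roy theorem (a digraph with no directed path on $L$ vertices is $L$-colourable), the edges of each type form an $L$-colourable digraph. So $\chi(F)\le L^T$, and we may take $c_0=M+M\tau+\binom Mm\tau L^T$. This proves \ref{acyclic}.\bbox

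\section{Double stars in general}\label{general}

To reduce to the acyclic case we use the following, which is~\cite[3.4]{css} with the edges reversed.

\begin{thm}\label{peel}
Let $Z_1,\ldots,Z_n$ partition the vertex set of a digraph. Suppose that for each $i$, $\chi(Z_i)\le h$ and every vertex of $Z_i$ has fewer than $k$ in-neighbours in $Z_{i+1}\cup\cdots\cup Z_n$. Then the vertex set can be partitioned into $hk$ acyclic sets.
\end{thm}
\Proof
Working backwards from $Z_n$, give each vertex one of $k$ labels, different from the labels of its in-neighbours in later sets. Combine these labels with an $h$-colouring of each $Z_i$. In each resulting class, every edge goes from an earlier set to a later one. This proves \ref{peel}.\bbox

So we need to find one set that can serve as $Z_1$. Sets with a similar role appear in~\cite{acn,css,cook}.

\begin{thm}\label{firstset}
There exist $h,k$ such that every non-null $\lambda$-tight digraph $G$ with $\omega(G)\le\kappa$ has a nonempty vertex set $Z$ with $\chi(Z)\le h$, each vertex of which has fewer than $k$ in-neighbours outside $Z$.
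\end{thm}
\Proof
Let $s=8\lambda^2$. Choose $\rho$ such that every $\rho$-vertex graph with clique number at most $\kappa$ has a stable set of size $s$. With $c_0$ as in \ref{acyclic}, let
$$\xi=\rho\binom s\lambda,\qquad k=\xi+2\lambda,\qquad h=s(\tau+1)+\tau\lambda c_0.$$

Let $\mathcal S$ be the family of stable sets of size $s$ whose vertices have a common out-neighbour. If $\mathcal S$ is empty, then all indegrees are less than $\rho$, and any one-vertex set will do for $Z$. So we assume that $\mathcal S$ is nonempty.

For $A,B\in\mathcal S$, write $A\leadsto B$ if $A\Rightarrow B'$ for some $B'\subseteq B$ with $|B'|=\lambda$. Choose $E\in\mathcal S$ in a strong component of this relation that is not entered from any other. Thus every $A$ with $A\leadsto E$ can be reached from $E$. Let $z$ be a common out-neighbour of $E$, and define three sets:
\begin{itemize}
\item $P$ is the set of vertices with at least $3\lambda$ in-neighbours in $E$, so $z\in P$;
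\item $C$ is obtained from $P$ by repeatedly adding a vertex with at least $\lambda$ in-neighbours in the current set, for as long as possible;
\item $X$ is the set of vertices not in $C$ that have at least $\lambda$ out-neighbours in $E$.
\end{itemize}
Every vertex outside $C\cup X$ has fewer than $4\lambda$ neighbours in $E$. Also $E\cap X=\emptyset$, since $E$ is stable.

\step{1}{$|X|<\xi$.}
Otherwise some $\rho$ vertices of $X$ have $\lambda$ common out-neighbours in $E$. So there exists $A\in\mathcal S$ with $A\subseteq X$ and $A\leadsto E$. Since $A\ne E$, there is a sequence $E=B_0\leadsto B_1\leadsto\cdots\leadsto B_q=A$ with $q\ge1$.

For $1\le i\le q$, choose $B_i'\subseteq B_i$ of size $\lambda$ with $B_{i-1}\Rightarrow B_i'$. Then $B_1'\subseteq P$. Since $B_{i-1}'\Rightarrow B_i'$ for $i\ge2$, induction shows that every $B_i'$ is a subset of $C$. Hence $A$ meets $C$, a contradiction. This proves (1).

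\step{2}{If $E\not\subseteq C$, then $Z=N(z)\setminus(C\cup X)$ satisfies the theorem.}
This set is nonempty, as it includes $E\setminus C$, and $\chi(Z)\le\tau$. Let $v\in Z$. It has fewer than $\lambda$ in-neighbours in $C$ and fewer than $\xi$ in $X$. Suppose that it has a set $B$ of $\lambda$ in-neighbours outside $Z\cup C\cup X$. Then $B$ is disjoint from $N[z]$, and in particular from $E$.

Each vertex of $B\cup\{v\}$ has fewer than $4\lambda$ neighbours in $E$. So $N[B\cup\{v\}]$ contains at most $(\lambda+1)(4\lambda-1)+1\le s-\lambda$ vertices of $E$. Let $A$ consist of $\lambda$ of the others. Then $A$ and $B$ contradict tightness at the edge $zv$. This proves (2).

\medskip
We may therefore assume that $E\subseteq C$. Let $Z=N[C]\setminus X$, which is nonempty because it includes $C$.

\step{3}{Every $v\in Z$ has fewer than $\lambda$ in-neighbours outside $N[C]$, and hence fewer than $k$ outside $Z$.}
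This is clear if $v\in C$, so let $v\notin C$. Order $C$ as it was constructed, with $P$ first, and let $c$ be the first neighbour of $v$ in $C$. We claim that $c$ has a set $A$ of $\lambda$ in-neighbours in $C$ that are nonadjacent to $v$.

If $c\notin P$, take $\lambda$ in-neighbours that precede $c$. If $c\in P$, then $c$ has at least $3\lambda$ in-neighbours in $E$. On the other hand, $v$ has fewer than $\lambda$ in-neighbours in $E$ (since $E\subseteq C$ and $v\notin C$), and fewer than $\lambda$ out-neighbours in $E$ (since also $v\notin X$). So $A$ exists in this case too. The in-neighbours of $v$ outside $N[C]$ are anticomplete to $A\cup\{c\}$, and tightness at the edge $cv$ proves (3).

\medskip
It remains to bound $\chi(Z)$. Move the vertices of $E$ to the front of the order just used, and let the resulting order of $C$ be $c_1,c_2,\ldots$. Now every vertex of $C\setminus E$ has at least $\lambda$ earlier in-neighbours. So every vertex of $Z'=N[C]\setminus N[E]$ has a neighbour in $C$. Let $Z_i$ be the set of vertices of $Z'$ whose first neighbour in $C$ is $c_i$. Then $\chi(Z_i)\le\tau$, and $Z_i$ contains none of $c_1,\ldots,c_i$.

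Let $v\in Z_i$. Then $c_i\notin E$, so $c_i$ has a set $A$ of $\lambda$ earlier in-neighbours, and $A\cap N[v]=\emptyset$. For $j>i$, the set $Z_j$ is anticomplete to $A\cup\{c_i\}$. By tightness at the edge $c_iv$, the vertex $v$ has fewer than $\lambda$ in-neighbours in $\bigcup_{j>i}Z_j$.

From \ref{peel} and \ref{acyclic}, we obtain $\chi(Z')\le\tau\lambda c_0$. Since $\chi(N[E])\le s(\tau+1)$, it follows that $\chi(Z)\le h$. This proves \ref{firstset}.\bbox

\noindent{\bf Proof of \ref{tight}.}\ \
Let $G$ be $\lambda$-tight with $\omega(G)\le\kappa$. Repeatedly delete a set given by \ref{firstset}, until no vertices remain. By \ref{peel}, $V(G)$ is the union of $hk$ acyclic sets, so $\chi(G)\le hkc_0$ by \ref{acyclic}. This completes the induction, and proves \ref{tight} and \ref{doublestars}.\bbox

\section{The smallest double broom}

Let $H_0$ be the path $\Lf\R\R\Lf$. Reversing all its edges gives an isomorphic digraph. Say that $W\subseteq V(G)$ is {\em sheltered in $G$} if it has a partition into {\em cells} $W_1,\ldots,W_n$, and there are vertices $y_1,\ldots,y_n\in V(G)\setminus W$, such that:
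\begin{itemize}
\item $\{y_i\}\Rightarrow W_i$, and $y_i$ has no neighbour in $W_j$ for $j>i$; and
\item every edge of $G[W]$ goes from a later cell to a strictly earlier one.
\end{itemize}
We call $y_i$ the {\em parent} of each vertex of $W_i$.

\begin{thm}\label{shelter}
Let $G$ be triangle-free and $H_0$-free. Then $V(G)$ is the union of a $3$-colourable set and sixteen sets, each sheltered either in $G$ or in the digraph obtained by reversing all edges of $G$.
\end{thm}
\Proof
Let $G_1=G$. While $G_i$ is non-null, let $P_i$ be a shortest directed cycle of $G_i$ if there is one. Otherwise let $P_i$ be a shortest directed path of $G_i$ from a vertex of indegree zero to a vertex of outdegree zero. Put $G_{i+1}=G_i\setminus N[V(P_i)]$, and say that the vertices just deleted have {\em round} $i$. The $P_i$ are induced and pairwise anticomplete, so their union is $3$-colourable.

Every other vertex of round $i$ has a neighbour in $P_i$. By symmetry under reversal, it suffices to cover those that have an in-neighbour in $P_i$ with eight sheltered sets.

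List the vertices of each $P_i$ in its direction. Give the last vertex colour $8$. Colour the others greedily with $1,\ldots,7$, so that vertices of equal colour have distance at least four in $P_i$. For a vertex $v$ of round $i$ as above, let $y(v)$ be its last in-neighbour in $P_i$. By the choice of $P_i$, the vertex $y(v)$ has an out-neighbour $y(v)^+$ in $P_i$.

Fix a colour, and let $W$ be the set of those $v$ for which $y(v)$ has this colour. Divide $W$ into cells according to $y(v)$. Order the cells by round, and within a round in the reverse of the order of $P_i$. We check the two conditions.

Suppose that $y=y(u)$ is adjacent to a vertex $v$ in a later cell than $u$. Then $u,v$ have the same round $i$, and $y$ comes after $y(v)$ in $P_i$. So $v\to y$, and $y$ has a predecessor $y^-$ in $P_i$. But then
$$y(v)^+\leftarrow y(v)\to v\to y\leftarrow y^-$$
is an induced copy of $H_0$, a contradiction.

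Now let $c\to d$ be an edge of $G[W]$, and put $x=y(c)$ and $y=y(d)$. As $G$ is triangle-free, $x\ne y$, so $\{x,x^+\}$ is anticomplete to $\{y,y^+\}$. The path $x^+\leftarrow x\to c\to d\leftarrow y$ is not induced, and its only possible chord is $x^+d$. Hence the round of $d$ is at most that of $c$.

If the rounds are equal, then the colour is not $8$, so $x^+$ comes after $x$. We cannot have $d\to x^+$, since $y^+\leftarrow y\to d\to x^+\leftarrow x$ would be induced. So $x^+\to d$, and $y$ comes after $x$. In either case the cell of $d$ is earlier than that of $c$. This proves \ref{shelter}.\bbox

\noindent{\bf Proof of \ref{paths}.}\ \
The examples of \cite{gyarfas,kt} and \ref{negative} are triangle-free, so ``only if'' follows from \ref{trees}. For the converse, let $G$ be triangle-free and $H_0$-free.

Apply \ref{shelter} three times, each time inside a sheltered set of largest chromatic number from the previous application. Two of the three chosen sets are sheltered in the same direction. So, after reversing all edges if necessary, there are sets $W'\subseteq W$ such that $W$ is sheltered in $G$, $W'$ is sheltered in $G[W]$, and $\chi(G)$ is bounded by a function of $\chi(W')$. Let $W''$ be the set of vertices of $W'$ with an out-neighbour in $W'$. Then $W'\setminus W''$ is stable.

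Suppose that $a\leftarrow b\to c\to d$ is an induced path of $G[W'']$. Let $y(v)$ denote the parent of $v$ for the set $W$, and let $e\in W$ be the parent of $d$ for the set $W'$. Both $e$ and $y(d)$ are nonadjacent to $b$ and $c$. Since $G$ is $H_0$-free, both are adjacent to $a$.

In the partition of $W$, the cell of $a$ is therefore no later than that of $d$, and the cell of $d$ is earlier than that of $e$. Hence $e\to a$. Choose $a'\in W'$ with $a\to a'$. Its cell in $W$ is earlier than those of $a,b,c,d,e$, so $y(a')$ is adjacent to none of them. Neither of the paths
$$c\leftarrow b\to a\to a'\leftarrow y(a'),\qquad d\leftarrow e\to a\to a'\leftarrow y(a')$$
is induced. As $G$ is triangle-free, it follows that $a'$ is adjacent to $c$ and to $d$. But then $c,d,a'$ form a triangle, a contradiction.

Thus $G[W'']$ is $\Lf\R\R$-free. By \ref{bound}, with all edges reversed, $\chi(W'')\le4$, and so $\chi(W')\le5$. This proves \ref{paths}.\bbox

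\end{document}
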